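\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bl}{Bl}

\title[The Hodge and Tate conjectures for orbifolds of Nikulin type]{The Hodge and Tate conjectures for symplectic orbifolds of Nikulin type}
\author{Claude}
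\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the cohomology of any projective symplectic orbifold of Nikulin type is obtained by algebraic correspondences from the square of a K3 surface. Together with the Hodge conjecture for products of K3 surfaces, this gives the Hodge and Tate conjectures for these orbifolds and all their powers.
\end{abstract}

\maketitle

\section{Introduction}

According to the Hodge conjecture, the rational classes of type $(p,p)$ on a smooth complex projective variety are spanned by classes of subvarieties. Holomorphic symplectic varieties are a natural testing ground for it. Their Hodge theory is well understood, but a general deformation of a known example usually comes with no geometric construction, and hence with no evident supply of cycles. Rational Hodge isometries between K3 surfaces are algebraic by Buskin \cite{Bus} and Huybrechts \cite{Huy19}, and Markman \cite{Mar24} extended this to varieties of $\mathrm{K}3^{[n]}$-type. The recent preprint \cite{OAI} proves the Hodge conjecture for all products of K3 surfaces. For varieties of generalized Kummer type, the conjecture was established by Floccari \cite{Flo} in dimension $6$, by Floccari and Varesco \cite{FV} in dimension $4$, and then in all dimensions by Floccari and Fu \cite{FF} and Wen and Wen \cite{WW}.

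Many more deformation types appear once singularities are allowed. The basic example goes back to Fujiki \cite{Fuj83}. A symplectic involution $\iota$ of a manifold $X$ of $\mathrm{K}3^{[2]}$-type fixes a K3 surface $\Sigma$ and $28$ points \cite{Mon}. The quotient $\Bl_\Sigma(X)/\iota$ is an irreducible symplectic orbifold of dimension $4$ with $b_2=16$, called a Nikulin orbifold, and its deformations are the \emph{orbifolds of Nikulin type}. Their lattices, K\"ahler cones and projective models have been studied in detail \cite{Men15, MR, CGKK24, CGKK26}, and the Andr\'e motives of symplectic orbifolds are the subject of \cite{Sol}. Polarized orbifolds of Nikulin type depend on $13$ parameters. The Nikulin orbifolds account for only countably many divisors in these families, and their cycles can be studied on $X$. The remaining members are not given as quotients, and to our knowledge the Hodge conjecture has been open already for the very general one.

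An orbifold $Y$ of Nikulin type has $28$ singular points, all of type $\CC^4/\pm1$. Blowing them up gives a smooth fourfold $\wt Y$. We prove the following.

\begin{theorem}\label{thm:HC}
Let $Y$ be any projective orbifold of Nikulin type. Then the Hodge conjecture holds for $Y$ and for $\wt Y$. More generally, it holds for every finite product whose factors are projective orbifolds of Nikulin type, their resolutions $\wt Y$, or projective K3 surfaces.
\end{theorem}

There is no restriction on the polarization, on the Picard number, or on the endomorphisms of the transcendental lattice. We obtain Theorem \ref{thm:HC} by combining \cite{OAI} with the next result, whose proof takes up most of the paper.

\begin{theorem}\label{thm:domination}
For every projective orbifold $Y$ of Nikulin type there exist a projective K3 surface $S$, an integer $N$, and a surjective map
\[
H^\bullet(S\times S,\QQ)^{\oplus N}\longrightarrow H^\bullet(\wt Y,\QQ)
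\]
induced by algebraic correspondences. The transcendental rational Hodge structures of $S$ and $Y$ are isomorphic.
\end{theorem}

Theorem \ref{thm:domination} does not depend on \cite{OAI}. Neither does the Hodge conjecture for $Y$ itself in the absence of real multiplication, see Remark \ref{rmk:noRM}.

For a smooth projective variety $Z$ over a finitely generated field $k$, the strong Tate conjecture asserts two things: the $\ell$-adic cohomology of $Z_{\bar k}$ is a semisimple Galois module, and the invariants in $H^{2i}_{\text{\'et}}(Z_{\bar k},\QQ_\ell(i))$ are spanned by cycles defined over $k$.

\begin{theorem}\label{thm:TC}
Let $Y$ be a projective variety over a finitely generated field $k\subset\CC$ such that $Y_\CC$ is an orbifold of Nikulin type. Then the strong Tate conjecture holds for all powers of $\wt Y$ and all primes $\ell$.
\end{theorem}

\subsection*{Outline}
There are two separate difficulties. The first is to relate $H^2(Y,\QQ)$ to a K3 surface by an algebraic cycle. Markushevich and Tikhomirov \cite{MT} realized certain special orbifolds of Nikulin type as fixed components of an involution of a singular symplectic sixfold. In \S\ref{sec:K3} we deform the sixfold together with its involution, and we show that its fixed fourfold runs through all small deformations. The sixfolds have resolutions of $\mathrm{K}3^{[3]}$-type with large Picard number, and these are linked to K3 surfaces by Markman's theorem.

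The second difficulty is that $H^4(Y,\QQ)$ has dimension $178$, while products of classes of degree $2$ span a subspace of dimension $136$. We obtain the remaining $42$ dimensions from second Chern classes of Azumaya algebras whose trace-free part has no cohomology, and which therefore survive all small deformations. The algebras are built on one particular Nikulin orbifold, by the descent procedure of \S\ref{sec:Azumaya}. In \S\ref{sec:H4}, algebras of degree $2$ attached to the roots of $E_8$ account for $35$ dimensions, and algebras of degree $4$ attached to an elliptic fibre of type $I_8$ account for the other $7$.

Both constructions are local in moduli. As we explain in \S\ref{sec:moduli}, the density of monodromy orbits carries them to a general member of every polarized family, and specialization of cycles then reaches all members. The three theorems are proved in \S\ref{sec:end}.

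\subsection*{Notation and conventions}
Outside Theorem \ref{thm:TC} we work over $\CC$. Singular cohomology has rational coefficients unless we say otherwise, and Tate twists are suppressed. Families are proper and locally trivial. Their base is a ball, so the cohomology groups of the fibres are identified with one another. A linear map between cohomology groups of smooth projective varieties is \emph{algebraic} if it is induced by an algebraic cycle with rational coefficients on the product. If $H^{2,0}(Z)=\CC\omega$, we write $T(Z)$ for the smallest subspace of $H^2(Z)$ whose complexification contains $\omega$.

A projective orbifold is a rational homology manifold, so the Hodge conjecture makes sense for it. By push-forward, it follows from the Hodge conjecture for any resolution.

\section{Deformations of orbifolds of Nikulin type}\label{sec:moduli}

In this section we collect the results on moduli which allow us to work locally. The second cohomology of an orbifold of Nikulin type carries the Beauville--Bogomolov form $q$, of signature $(3,13)$. We will use the following facts, for which we refer to \cite{Men20} and \cite[Theorems 1.1 and 1.2]{BL22}.
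\begin{enumerate}[label=(\alph*)]
\item The Kuranishi family has smooth base, and its period map is a local isomorphism.
\item The monodromy group of a connected component of the marked moduli space has finite index in the orthogonal group of the lattice. Two points of such a component with the same period are bimeromorphic.
\item An orbifold of Nikulin type with a rational $(1,1)$-class of positive square is projective.
\end{enumerate}
Blowing up the singular loci in a family of such orbifolds gives a smooth family. The space $H^2(\wt Y)$ is the direct sum of $H^2(Y)$ and the span of the $28$ exceptional divisors.

\begin{definition}
A family of orbifolds of Nikulin type is \emph{complete} if its period map is a local isomorphism. A projective orbifold $Y$ of Nikulin type, with symplectic form $\omega$, is \emph{general} if it has Picard number $1$ and the real plane spanned by $\mathrm{Re}\,\omega$ and $\mathrm{Im}\,\omega$ contains no non-zero rational class.
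\end{definition}

\begin{lemma}\label{lem:density}
A general projective orbifold $Y$ of Nikulin type is isomorphic to a fibre of every complete family.
\end{lemma}

\begin{proof}
Mark $Y$ and the family so that they lie in the same component of the marked moduli space. We apply Verbitsky's theorem \cite{Ver}: for a lattice of signature $(3,m)$ with $m\geq2$, the orbit of a period under a finite index subgroup of the orthogonal group is dense, provided that the corresponding real plane contains no non-zero rational vector. By (b), it follows that $Y$ is bimeromorphic to a fibre $Y'$ whose second cohomology is Hodge isometric to that of $Y$. By (c), $Y'$ is projective of Picard number $1$.

Both varieties are $\QQ$-factorial and terminal with trivial canonical class. The birational map is therefore an isomorphism in codimension one, and it takes an ample divisor to an ample divisor. Hence it is an isomorphism.
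\end{proof}

\subsection{Polarized deformations}\label{subsec:polarized}
Let $Y$ be any projective orbifold of Nikulin type, and let $h$ be an ample class. Restrict the Kuranishi family to a small ball $B$ in the locus where $h$ remains of type $(1,1)$. We obtain projective orbifolds $Y_b$, with $Y_0=Y$, whose periods $[\omega_b]$ fill an open subset of the $13$-dimensional quadric in $\PP(h^\perp\otimes\CC)$.

Let $B^\circ\subset B$ be the set of points with general fibre. For a non-zero $\lambda\in h^\perp$, each of the conditions $q(\lambda,\omega_b)=0$ and $\lambda\in\langle\mathrm{Re}\,\omega_b,\mathrm{Im}\,\omega_b\rangle$ defines a proper closed real analytic subset of $B$. Thus $B\setminus B^\circ$ is meagre. For $b\in B^\circ$ we have $T(Y_b)=h^\perp$.

We will pass from $B^\circ$ to $B$ by the following standard argument.

\begin{lemma}\label{lem:spread}
Consider a family of projective manifolds $Z_b$, $b\in B$, with K\"ahler forms depending continuously on $b$. If a class $u\in H^{2i}(Z_0)$ is algebraic on $Z_b$ for all $b$ in a non-meagre subset of $B$, then it is algebraic on every fibre.
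\end{lemma}

\begin{proof}
The relative cycle space has countably many irreducible components. On each of them the cohomology class is constant, so the volume is bounded locally over $B$. By Bishop's theorem the components are proper over $B$, see \cite{Fuj78}. The locus where $u$ is algebraic is thus a countable union of closed analytic subsets of $B$. If it is not meagre, one of these subsets is $B$.
\end{proof}

Such K\"ahler forms always exist after shrinking $B$, by the stability theorem of Kodaira and Spencer.

\section{The associated K3 surface}\label{sec:K3}

The goal of this section is the following result.

\begin{theorem}\label{thm:K3}
Let $Y$ be a projective orbifold of Nikulin type. There exist a projective K3 surface $S$ and an algebraic map $\varphi\colon H^2(S)\to H^2(\wt Y)$ which restricts to an isomorphism $T(S)\cong T(Y)$.
\end{theorem}

\subsection{The relative Prym variety}
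We recall the construction of Markushevich and Tikhomirov \cite{MT}. Take a very general K3 surface which is a double cover of a del Pezzo surface of degree $2$; it has Picard number $8$. Let $\tau$ be the covering involution, and let $H$ be the pull-back of the anticanonical class. The moduli space $M$ of $H$-semistable sheaves with Mukai vector $(0,H,-2)$ has the following properties.
\begin{itemize}
\item It is a projective symplectic sixfold with $28$ singular points and a support morphism $M\to|H|\cong\PP^3$. Perturbing the polarization gives a symplectic resolution $M'\to M$, with $M'$ of $\mathrm{K}3^{[3]}$-type. The space $T(M)=T(M')$ is isomorphic to that of the K3 surface, and so it has dimension $14$.
\item The rule $\cF\mapsto\tau^*\mathcal{E}xt^1(\cF,\cO(-H))$ defines a regular symplectic involution $\kappa$ of $M$, which covers the action of $\tau$ on $|H|$.
\item The fixed locus of $\kappa$ consists of isolated points and a fourfold $P$. This fourfold is an orbifold of Nikulin type, by \cite[Theorem 3.4, Corollary 5.7]{MT} and \cite[Proposition 3.12]{MR}.
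\end{itemize}
We regard $H^2(M)$ as a subspace of $H^2(M')$, with the induced form $q$, and we set $V=H^2(M)^\kappa$. The form is non-degenerate on $V$.

\begin{proposition}\label{prop:Prym}
There is a deformation $\mathcal M\to U$ of $M$, with a simultaneous resolution by manifolds $M'_u$ of $\mathrm{K}3^{[3]}$-type, and a subfamily $\mathcal P\subset\mathcal M$ deforming $P$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For all $u\in U$, the space $V$ is a Hodge substructure of $H^2(M_u)$ containing $T(M'_u)$.
\item The restriction map $\varrho\colon V\to H^2(P_u)$ is an isomorphism of Hodge structures. It multiplies the forms by a rational number $c>0$ independent of $u$.
\item The family $\mathcal P\to U$ is complete.
\end{enumerate}
\end{proposition}

\begin{proof}
By \cite[Theorem 1.1]{BL21}, the universal locally trivial deformation of $M$ has a simultaneous resolution, which identifies its base with the space of deformations of $M'$ along which the classes of the contracted curves remain Hodge. By local Torelli for $M'$, this base is the germ at $[\omega]$ of the period quadric in $\PP(H^2(M,\CC))$. The variety $M$ has no non-zero vector fields, so $\kappa$ extends uniquely to an involution of the universal family. Its fixed locus in the base is the germ of the quadric in $\PP(V\otimes\CC)$. We take for $U$ a small ball representing this germ, and for $\mathcal M$ the restricted family. Then (i) holds, and $\kappa$ acts on each $M_u$ as a symplectic involution.

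We claim that $\mathcal M\to U$ is equivariantly trivial near any fixed point $x\in M$. Let $t_1,\dots,t_d$ be coordinates on $U$. By local triviality, the fields $\partial/\partial t_i$ lift to holomorphic vector fields $\xi_i$ on $\mathcal M$ near $x$. After averaging, these lifts are $\kappa$-invariant. Then
\[
(m,t)\longmapsto \exp(t_1\xi_1)\circ\dots\circ\exp(t_d\xi_d)(m)
\]
is an equivariant isomorphism $(M,x)\times(U,0)\cong(\mathcal M,x)$ over $U$, as claimed. After shrinking $U$, the connected component $\mathcal P$ of $\mathcal M^\kappa$ which contains $P$ is therefore a locally trivial deformation of $P$.

Next we show that $\dim V\geq16$. Since $\kappa$ is symplectic, $V$ contains $T(M)$. It also contains an invariant ample class and the pull-back of the hyperplane class of $|H|$. These two algebraic classes are independent, because the second is non-zero and has vanishing sixth power.

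The map $\varrho$ does not depend on $u$, and it is a morphism of Hodge structures for every $u$. The symplectic form $\omega_u$ restricts to a symplectic form on $P_u\cap M_u^{\mathrm{reg}}$, as $\kappa$ is symplectic. Hence $\varrho(\omega_u)$ spans $H^{2,0}(P_u)$, and the kernel of $\varrho$ is of type $(1,1)$. This kernel is then orthogonal to all the $\omega_u$, which span $V\otimes\CC$. So $\varrho$ is injective, and it is bijective because $b_2(P)=16$.

Finally, $\varrho$ maps an open subset of the irreducible quadric of $V$ into the quadric of $H^2(P)$. It therefore multiplies the forms by a rational constant, which is positive as one sees by evaluating on $\mathrm{Re}\,\omega$. This proves (ii). The period map of $\mathcal P$ is the restriction to $U$ of the isomorphism of quadrics given by $\varrho$, which proves (iii).
\end{proof}

\begin{remark}
Fixed loci of automorphisms which are trivial on $H^2$ were deformed in this way on smooth manifolds of Kummer type in \cite{HT} and \cite{Flo}; the latter also contains the argument for the injectivity of restriction. For the deformation invariance of such automorphisms on singular varieties see \cite{DO}. Prym involutions of K3--del Pezzo double covers, their action on $H^2$ and the quotients by them are studied by Carini \cite{Car}.
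\end{remark}

\subsection{Algebraic correspondences}
We first treat general orbifolds, keeping track of the constant $c$.

\begin{lemma}\label{lem:K3general}
Let $Y$ be a general projective orbifold of Nikulin type. There exist a projective K3 surface $S'$ and an algebraic map $\psi\colon H^2(S')\to H^2(\wt Y)$ which restricts to an isomorphism $T(S')\to T(Y)$ multiplying the forms by $c$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:density} and Proposition \ref{prop:Prym}, we may assume that $Y=P_u$. Let $h$ be an ample class on $Y$. Then $\varrho^{-1}(h)$ is a rational $(1,1)$-class of positive square, so $M'_u$ is projective \cite{Huy99}. Its rational N\'eron--Severi group also contains $V^\perp$, which has dimension $23-16=7$. It is thus indefinite of rank at least $8$. By Meyer's theorem it is isotropic, so it contains a class $e$ with $q(e)=-4$.

Let $\Lambda$ be the K3 lattice tensored with $\QQ$. Since $H^2(M'_u)\cong\Lambda\oplus\langle-4\rangle$, Witt's theorem gives $e^\perp\cong\Lambda$. By the surjectivity of the period map, $e^\perp$ is Hodge isometric to $H^2(S')$ for a K3 surface $S'$. This surface is projective, since $e^\perp$ contains a positive rational $(1,1)$-class. We obtain maps
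\[
H^2(S')\hookrightarrow H^2(S'^{[3]})\xrightarrow{\ \sim\ }H^2(M'_u).
\]
The first is induced by the universal subscheme. The second is a rational Hodge isometry between projective manifolds of $\mathrm{K}3^{[3]}$-type, and every such isometry is algebraic by \cite{Mar24}.

Since $M_u$ has isolated singularities, the inclusion of $P_u$ gives a rational map $\wt P_u\dashrightarrow M'_u$. The closure of its graph induces an algebraic map $H^2(M'_u)\to H^2(\wt P_u)$, which agrees with $\varrho$ on $V$ by the projection formula. We take for $\psi$ the composition of the three maps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K3}]
Consider the family over $B$ from \S\ref{subsec:polarized}. Applying Lemma \ref{lem:K3general} to one general fibre, we find a linear embedding $\eta\colon h^\perp\to\Lambda$ which multiplies the forms by $c^{-1}$. Then $b\mapsto[\eta(\omega_b)]$ is a holomorphic map to the period domain of K3 surfaces. Choose a marked K3 surface $S$ with period $[\eta(\omega_0)]$. After shrinking $B$, its Kuranishi family gives marked K3 surfaces $S_b$ with periods $[\eta(\omega_b)]$. They are projective, since the orthogonal complement of $\eta(h^\perp)$ has signature $(1,6)$.

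Let $\varphi\colon H^2(S_b)\to H^2(\wt Y_b)$ be the orthogonal projection to $\eta(h^\perp)$ followed by $\eta^{-1}$. We view it as a constant class in $H^2(S_b)\otimes H^2(\wt Y_b)\subset H^4(S_b\times\wt Y_b)$. For every $b$ it maps $T(S_b)$ isomorphically onto $T(Y_b)$.

Let $b\in B^\circ$, so that $T(S_b)=\eta(h^\perp)$, and let $S'$ and $\psi$ be given by Lemma \ref{lem:K3general} for $Y_b$. Then $\psi^{-1}\circ\varphi\colon T(S_b)\to T(S')$ is a Hodge isometry. By Witt's theorem it extends to a Hodge isometry $f\colon H^2(S_b)\to H^2(S')$, which is algebraic by \cite{Bus}. The projector $\Pi$ of $H^\bullet(S_b)$ onto $T(S_b)$ is algebraic too. Hence $\varphi=\psi\circ f\circ\Pi$ is an algebraic class for all $b\in B^\circ$. By Lemma \ref{lem:spread} it is algebraic for $b=0$.
\end{proof}

\section{Azumaya algebras on quotients by involutions}\label{sec:Azumaya}

For an Azumaya algebra $\cA$ on a compact complex manifold $W$, we denote by $\cA_0$ its trace-free part. We write $\cEnd_0(\cF)$ when $\cA=\cEnd(\cF)$.

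\begin{definition}
We say that $\cA$ is \emph{exceptional} if $H^i(W,\cA_0)=0$ for all $i$.
\end{definition}

The use of projective bundles to deform algebraic classes on symplectic manifolds is due to Markman \cite{Mar20}. For exceptional algebras, local deformation theory is enough.

\begin{lemma}\label{lem:deform}
If $\cA$ is exceptional, then $c_2(\cA)$ is the second Chern class of a holomorphic vector bundle on every sufficiently small deformation of $W$.
\end{lemma}

\begin{proof}
Let $f\colon Q\to W$ be the projective bundle of $\cA$. We have $Rf_*T_f\cong\cA_0$, so $H^2(Q,T_f)=0$. Thus $H^i(Q,T_Q)\to H^i(Q,f^*T_W)$ is surjective for $i=1$ and injective for $i=2$. Under these two conditions, Horikawa's stability theorem \cite[\S6]{Hor} says that any deformation $\mathcal W$ of $W$ lifts, after shrinking the base, to a deformation $\bar f\colon\mathcal Q\to\mathcal W$ of $f$. Near the central fibre, $\bar f$ is again a smooth morphism with projective spaces as fibres. Then $\bar f_*T_{\bar f}$ is a vector bundle extending $\cA_0$, and $c_2(\cA_0)=c_2(\cA)$.
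\end{proof}

\subsection{Descent}\label{subsec:descent}
Let $\theta$ be an involution of a projective manifold $Z$, and assume that all components $F_k$ of its fixed locus $F$ have codimension at least $2$. Let $\beta\colon\wt Z\to Z$ be the blow-up of $F$, with exceptional divisor $E=\sum E_k$. The involution lifts to $\wt Z$ with fixed locus $E$, so the quotient map $\pi\colon\wt Z\to W$ is a double cover of a smooth variety. For $\gamma\in H^2(F_k)$, we write $\gamma E_k\in H^4(\wt Z)$ for the class obtained by pulling $\gamma$ back to $E_k$ and pushing it forward to $\wt Z$.

Suppose that we are given:
\begin{itemize}
\item a vector bundle $\cF$ of rank $r$ on $Z$;
\item a lift of $\theta$ to an involution of $\PP(\cF)$, or equivalently of the bundle of algebras $\cEnd(\cF)$;
\item decompositions $\cF|_{F_k}=\cF_k^+\oplus\cF_k^-$, of ranks $r_k^+$ and $r_k^-$, such that $\theta$ acts on $\cEnd(\cF)|_{F_k}$ as conjugation by $\mathrm{id}\oplus(-\mathrm{id})$.
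\end{itemize}
For instance, a linearization of $\cF$ provides such data, with $\cF_k^\pm$ the eigenbundles. Define the vector bundle
\[
\cV=\ker\Bigl(\beta^*\cF\longrightarrow\bigoplus_k(\beta|_{E_k})^*\cF_k^-\Bigr).
\]
The following is an elementary form of the McKay correspondence, cf.\ \cite{BKR}.

\begin{proposition}\label{prop:descent}
There is an Azumaya algebra $\cA$ on $W$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item We have $\pi^*\cA\cong\cEnd(\cV)$. If the data come from a linearization, then $\cF'=(\pi_*\cV)^\theta$ is a vector bundle, $\pi^*\cF'\cong\cV$, and $\cA\cong\cEnd(\cF')$.
\item For all $i$ we have $H^i(W,\cA_0)\cong H^i(Z,\cEnd_0(\cF))^\theta$.
\item In $H^4(\wt Z)$ we have
\[
\pi^*c_2(\cA)=\beta^*c_2(\cEnd(\cF))+\sum_k\Bigl(2r\,c_1(\cF_k^-)E_k-2r_k^-\,\beta^*c_1(\cF)\cdot E_k-r_k^+r_k^-E_k^2\Bigr).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
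On a small invariant neighbourhood of a point of $F_k$, the action on $\cEnd(\cF)$ is induced by an isomorphism $g\colon\theta^*\cF\to\cF$. Multiplying $g$ by a unit, we arrange that $g|_{F_k}=\mathrm{id}\oplus(-\mathrm{id})$. Then $g\circ\theta^*g$ is multiplication by an invariant function which equals $1$ on $F_k$. Dividing $g$ by the square root of this function makes it a linearization. By averaging, we find a local frame of $\cF$ made of $r_k^+$ invariant and $r_k^-$ anti-invariant sections. In this frame,
\begin{equation}\label{eq:local}
\cV=\cO^{\oplus r_k^+}\oplus\cO(-E)^{\oplus r_k^-}.
\end{equation}
The divisor $E$ has anti-invariant local equations, so $\cV$ has an invariant frame near each point of $E$. Away from $E$ the action is free. Hence $\cA=(\pi_*\cEnd(\cV))^\theta$ satisfies (i).

By \eqref{eq:local}, the bundle $\cEnd_0(\cV)$ is, locally over $Z$, a sum of copies of $\cO$, $\cO(E)$ and $\cO(-E)$. Since $F$ has codimension at least $2$, we have
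\[
R\beta_*\cO=R\beta_*\cO(E)=\cO_Z\qquad\text{and}\qquad R\beta_*\cO(-E)=\mathcal I_F .
\]
So $\cEnd_0(\cV)$ has no higher direct images, and the identification away from $F$ extends to an equivariant exact sequence
\[
0\to\beta_*\cEnd_0(\cV)\to\cEnd_0(\cF)\to\bigoplus_k\mathcal{H}om(\cF_k^+,\cF_k^-)\to0 .
\]
The involution acts on the last term as $-1$, so the cohomology of this term has no invariants. As $H^i(W,\cA_0)=H^i(\wt Z,\cEnd_0(\cV))^\theta$, we get (ii).

By Grothendieck--Riemann--Roch,
\begin{align*}
c_1(\cV)&=\beta^*c_1(\cF)-\sum_k r_k^-E_k,\\
\mathrm{ch}_2(\cV)&=\beta^*\mathrm{ch}_2(\cF)-\sum_k\bigl(c_1(\cF_k^-)E_k-\tfrac12r_k^-E_k^2\bigr).
\end{align*}
The $E_k$ are disjoint, and substituting in $c_2(\cEnd(\cV))=c_1(\cV)^2-2r\,\mathrm{ch}_2(\cV)$ gives (iii).
\end{proof}

\section{Algebraic classes of degree four}\label{sec:H4}

For an orbifold $Y$ of Nikulin type, let $R\subset H^4(\wt Y)$ be the subspace spanned by products of two classes in $H^2(\wt Y)$. It is constant in families. In this section we prove the following.

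\begin{theorem}\label{thm:H4}
Let $Y$ be a projective orbifold of Nikulin type. Then $H^4(\wt Y)$ is spanned by $R$ and algebraic classes.
\end{theorem}

It will follow from a computation on a single orbifold.

\begin{proposition}\label{prop:span}
There is a projective Nikulin orbifold $Y_*$ such that $H^4(\wt Y_*)$ is spanned by $R$ and the second Chern classes of exceptional Azumaya algebras on $\wt Y_*$.
\end{proposition}

\subsection{A special Nikulin orbifold}\label{subsec:special}
Let $a(t)$ be a general polynomial of degree $4$. In this section $S$ denotes the elliptic K3 surface with Weierstrass equation
\[
y^2=x\Bigl(x^2+a(t)x+\tfrac14\bigl(a(t)^2-t^8\bigr)\Bigr).
\]
Up to a constant, the discriminant is $t^8(a^2-t^8)^2$. There are eight fibres of type $I_2$, and a fibre of type $I_8$ over $t=0$. We denote the components of the latter by $C_i$, for $i\in\ZZ/8\ZZ$, in cyclic order.

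Translation by the $2$-torsion section $x=y=0$ is a symplectic involution $\iota$. Like any symplectic involution of a K3 surface, it has exactly eight fixed points, and the anti-invariant part of $H^2(S,\ZZ)$ is a copy of $E_8(-2)$ inside $\mathrm{Pic}(S)$, see \cite{vGS}. Over $t=0$ the section avoids the node of the Weierstrass cubic, so it meets the identity component. Therefore $\iota$ preserves each $C_i$, and its fixed points are the eight points $p_i=C_{i-1}\cap C_i$.

Let $X=S^{[2]}$, with the induced involution $\iota$, and let $Y_*$ be the associated Nikulin orbifold. Denote by $\pi_0\colon\Bl_\Delta(S\times S)\to X$ the natural double cover. We have $H^2(X)=H^2(S)\oplus\QQ\delta$, where $\pi_0^*\delta$ is the class of the exceptional divisor, and $H^4(X)=\Sym^2H^2(X)$. The eigenspaces of $\iota$ on $H^2(X)$ are
\[
H_+=H^2(S)^\iota\oplus\QQ\delta\qquad\text{and}\qquad H_-=E_8(-2)\otimes\QQ.
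\]

The graph of $\iota$ meets the diagonal $\Delta$ transversally in eight points. Its strict transform in $\Bl_\Delta(S\times S)$ is the blow-up $\wt S$ of $S$ at the $p_i$. The exceptional divisor cuts out on $\wt S$ the sum of the exceptional curves $N_i$. The fixed surface in $X$ is $\Sigma=\pi_0(\wt S)\cong\wt S/\iota$. Let $n_i\in H^2(\Sigma)$ be the class which pulls back to $N_i$. Then
\[
H^2(\Sigma)=H^2(S)^\iota\oplus\bigoplus_i\QQ n_i .
\]
The restriction map $H_+\to H^2(\Sigma)$ is multiplication by $2$ on $H^2(S)^\iota$, and it sends $\delta$ to $\sum_i n_i$.

Now take $Z=X$ and $\theta=\iota$ in \S\ref{subsec:descent}, so that $W=\wt Y_*$. Let $E_0$ be the exceptional divisor over $\Sigma$, and let $E_1,\dots,E_{28}$ be those over the isolated fixed points. We identify $H^\bullet(\wt Y_*)$ with $H^\bullet(\wt X)^\iota$. By the blow-up formula, the odd cohomology vanishes and
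\[
H^4(\wt Y_*)=\Sym^2H_+\oplus\Sym^2H_-\oplus H^2(\Sigma)E_0\oplus\bigoplus_{k=1}^{28}\QQ E_k^2 .
\]
The subspace $R$ contains $\Sym^2H_+$, as well as $H_+\cdot E_k$ and $E_k^2$ for all $k\geq0$. It follows that
\begin{equation}\label{eq:H4}
H^4(\wt Y_*)=R+\Sym^2H_-+\sum_i\QQ\,n_iE_0,
\end{equation}
and that $R$ contains $H^2(S)^\iota E_0$ and $\sum_in_iE_0$.

\subsection{Algebras of degree two}
By a root of $E_8(-2)$ we mean a vector of square $-4$.

\begin{lemma}\label{lem:degree2}
For every root $\alpha\in E_8(-2)$ there is an exceptional Azumaya algebra $\cA$ on $\wt Y_*$ such that $c_2(\cA)$ is congruent modulo $R$ to $-\alpha^2\in\Sym^2H_-$.
\end{lemma}

\begin{proof}
Let $L_\alpha$ be the line bundle on $S$ with class $\alpha$. It has degree $0$ with respect to an invariant ample class, so neither $L_\alpha$ nor its dual has a non-zero section. Since $\chi(L_\alpha)=0$, both are acyclic. Let $L$ be the line bundle on $X$ with class $\alpha$. It is a direct summand of $\pi_{0*}\pi_0^*L$, and $\pi_0^*L$ is the pull-back of $L_\alpha\boxtimes L_\alpha$. So $L$ is acyclic, and likewise $L^{-1}$.

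As $\alpha$ is anti-invariant, we can choose a trivialization of $L\otimes\iota^*L$. This is a family of perfect pairings $\langle\ ,\ \rangle_x\colon L_x\otimes L_{\iota x}\to\CC$. The ratio $\langle v,w\rangle_x/\langle w,v\rangle_{\iota x}$ is a holomorphic function on $X$, and it equals $1$ at a fixed point, hence everywhere. Sending a non-zero $v\in L_x$ to the unique $w\in L_{\iota x}$ with $\langle v,w\rangle_x=1$ therefore defines an involution. It extends to an involution of $\PP(\cF)$, where $\cF=\cO\oplus L$, which exchanges the zero section and the section at infinity.

Each component of the fixed locus is simply connected, so it carries a section $s$ of $L$ with $\langle s,s\rangle=1$. On this component the involution is induced by the automorphism of $\cF$ which exchanges $1$ and $s$. We take for $\cF_k^\pm$ the trivial line bundles spanned by $1\pm s$, and we let $\cA$ be given by Proposition \ref{prop:descent}.

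We have $\cEnd_0(\cF)=\cO\oplus L\oplus L^{-1}$. The first summand is generated by the section $\mathrm{diag}(1,-1)$, which is anti-invariant. Since $\iota$ is symplectic, it acts trivially on $H^\bullet(X,\cO)$. Thus $H^\bullet(X,\cEnd_0(\cF))^\iota=0$, and $\cA$ is exceptional. Finally, $c_2(\cEnd(\cF))=-\alpha^2$, and $\alpha$ restricts to zero on the fixed locus. Proposition \ref{prop:descent}(iii) gives $c_2(\cA)=-\alpha^2-\sum_kE_k^2$.
\end{proof}

\subsection{Algebras of degree four}
For a divisor $D=\sum_im_iC_i$ on $S$, we set
\[
I(D)=\{i\in\ZZ/8\ZZ\ \mid\ m_{i-1}+m_i\text{ is even}\}.
\]

\begin{lemma}\label{lem:degree4}
Assume that $D^2=-6$ and $H^0(S,\cO(D))=H^0(S,\cO(-D))=0$. Then there is an exceptional Azumaya algebra $\cA$ on $\wt Y_*$ such that
\[
c_2(\cA)\equiv\pm8\sum_{i\in I(D)}n_iE_0\pmod{R+\Sym^2H_-}.
\]
\end{lemma}

\begin{proof}
By Riemann--Roch and Serre duality, $H^1(S,\cO(-D))$ has dimension $1$. Consider the non-split extension
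\[
0\to\cO\to\cG\to\cO(D)\to0 .
\]
There are no non-zero maps between $\cO$ and $\cO(D)$ in either direction, so $\cG$ is simple. Since $\chi(\cEnd(\cG))=2+2-1-1=2$, the bundle $\cEnd_0(\cG)$ is acyclic.

Near a fixed point, $\iota$ acts as $-1$ in suitable coordinates, and each invariant smooth curve through it has an anti-invariant equation. So the natural linearization of $\cO(D)$ acts on the fibre at $p_i$ as $(-1)^{m_{i-1}+m_i}$. After changing it by a global sign if necessary, the extension class is invariant, and $\cG$ acquires a linearization. Let $g_i$ be the action on the fibre $\cG_{p_i}$. Its eigenvalues are $1$ and the sign on $\cO(D)_{p_i}$. Hence
\[
J=\{i\mid\mathrm{tr}(g_i)\neq0\}
\]
is either $I(D)$ or its complement.

We first apply Proposition \ref{prop:descent} to $S\times S$ with the exchange of factors $\sigma$, and to $\cG\boxtimes\cG$ with its natural linearization. We obtain a vector bundle $\cF$ of rank $4$ on $X$; it is one of the bundles studied by O'Grady \cite{OG}. By construction, $\pi_0^*\cF$ is the kernel of the map from the pull-back of $\cG\boxtimes\cG$ to the pull-back of $\bigwedge^2\cG$ on the exceptional divisor. By the K\"unneth formula, $\cEnd_0(\cG\boxtimes\cG)$ is acyclic, and so $\cEnd_0(\cF)$ is acyclic too. The involution $\iota\times\iota$ acts on $\cG\boxtimes\cG$ and commutes with $\sigma$, so it linearizes $\cF$. A second application of Proposition \ref{prop:descent}, now to $(X,\iota,\cF)$, gives an exceptional algebra $\cA$ on $\wt Y_*$.

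The classes $c_1(\cF)$ and $c_2(\cEnd(\cF))$ are $\iota$-invariant. Proposition \ref{prop:descent}(iii) therefore reduces to
\begin{equation}\label{eq:c2}
c_2(\cA)\equiv8\,c_1(\cF_0^-)E_0\pmod{R+\Sym^2H_-},
\end{equation}
where $\cF_0^-$ is the anti-invariant part of $\cF|_\Sigma$. We compute this bundle on $\wt S$. Since $\wt S$ meets the exceptional divisor transversally, we have
\[
\pi_0^*\cF|_{\wt S}=\ker\Bigl(\cG\otimes\iota^*\cG\longrightarrow\bigoplus_i{\textstyle\bigwedge^2}\cG_{p_i}\otimes\cO_{N_i}\Bigr),
\]
where we omit pull-backs from $S$ to $\wt S$. The involution $\sigma\circ(\iota\times\iota)$ fixes $\wt S$ pointwise and covers $\iota$, so its action on this bundle is the pull-back of the action of $\iota$ on $\cF|_\Sigma$.

Use the linearization to identify $\iota^*\cG$ with $\cG$. The action then becomes $v\otimes w\mapsto w\otimes v$ on $\cG\otimes\cG$, and the map along $N_i$ becomes $v\otimes w\mapsto v\wedge g_iw$. On antisymmetric tensors this map is
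\[
v\otimes w-w\otimes v\longmapsto v\wedge g_iw+g_iv\wedge w=\mathrm{tr}(g_i)\,v\wedge w .
\]
Thus $\cF_0^-$ pulls back to $\det(\cG)\otimes\cO(-\sum_{i\in J}N_i)$, and $c_1(\cF_0^-)=D-\sum_{i\in J}n_i$. The classes $DE_0$ and $\sum_in_iE_0$ lie in $R$, so the lemma follows from \eqref{eq:c2}.
\end{proof}

We can now prove the two main statements of this section.

\begin{proof}[Proof of Proposition \ref{prop:span}]
Let $R'\subset H^4(\wt Y_*)$ be spanned by $R$ and the second Chern classes of exceptional algebras. By Lemma \ref{lem:degree2}, it contains the squares of all roots of $E_8(-2)$. These squares span $\Sym^2H_-$. Indeed, let $\alpha_i\neq\alpha_j$ be simple roots. The sum of the simple roots along the path from $\alpha_i$ to $\alpha_j$ in the Dynkin diagram is a root. Its square is $2\alpha_i\alpha_j$ plus products of simple roots at smaller distance, and we conclude by induction on the distance.

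Next consider, for $i\in\ZZ/8\ZZ$, the divisors
\[
D_i=C_{i+2}-C_{i+4}-C_{i+6}\qquad\text{and}\qquad D'_i=C_{i+1}+C_{i+2}-C_{i+4}-C_{i+6}.
\]
Each is a signed sum of three disjoint chains of $(-2)$-curves, so it has square $-6$. Its positive and negative parts are non-zero, disjoint, and supported on negative definite configurations. Each part is thus the only member of its linear system, and neither the divisor nor its opposite is linearly equivalent to an effective one. Moreover,
\[
I(D_i)=\{i,i+1\}\qquad\text{and}\qquad I(D'_i)=\{i,i+2\}.
\]
By Lemma \ref{lem:degree4}, the space $R'$ contains $(n_i+n_{i+1})E_0$ and $(n_i+n_{i+2})E_0$ for all $i$. Since
\[
2n_i=(n_i+n_{i+1})+(n_i+n_{i+2})-(n_{i+1}+n_{i+2}),
\]
it contains every $n_iE_0$. By \eqref{eq:H4}, $R'=H^4(\wt Y_*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:H4}]
Choose finitely many exceptional algebras on $\wt Y_*$ whose second Chern classes span $H^4(\wt Y_*)/R$. By Lemma \ref{lem:deform}, after shrinking the Kuranishi family of $Y_*$, these classes are Chern classes of vector bundles on the resolution of every fibre. So the theorem holds for all projective fibres of a complete family. By Lemma \ref{lem:density} it holds for every general projective orbifold of Nikulin type.

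Now let $Y$ be arbitrary, and consider the family of \S\ref{subsec:polarized}. For $b\in B^\circ$, the space $A_b$ of algebraic classes in $H^4(\wt Y_b)=H^4(\wt Y)$ satisfies $R+A_b=H^4(\wt Y)$. A rational vector space of finite dimension has only countably many subspaces. Hence one subspace $A$ equals $A_b$ for all $b$ in a non-meagre subset of $B^\circ$. By Lemma \ref{lem:spread}, all classes in $A$ are algebraic on $\wt Y$.
\end{proof}

\section{Algebraic cycles on orbifolds of Nikulin type}\label{sec:end}

It remains to put together Theorems \ref{thm:K3} and \ref{thm:H4}.

\begin{proof}[Proof of Theorem \ref{thm:domination}]
Let $S$ and $\varphi$ be as in Theorem \ref{thm:K3}. The manifold $\wt Y$ is diffeomorphic to $\wt Y_*$, so it has no odd cohomology. By the Lefschetz $(1,1)$ theorem, $H^2(\wt Y)$ is spanned by the image of $\varphi$ and divisor classes. By Theorem \ref{thm:H4}, $H^4(\wt Y)$ is spanned by products of classes of degree $2$ and algebraic classes. By hard Lefschetz, $H^6(\wt Y)$ is the product of $H^2(\wt Y)$ with the square of an ample class. Hence $H^\bullet(\wt Y)$ is spanned by the classes
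\[
a,\qquad a\cdot\varphi(x),\qquad\varphi(x)\cdot\varphi(y),
\]
where $x,y\in H^2(S)$, and $a$ runs through a homogeneous basis of the algebraic classes.

These classes lie in the images of finitely many algebraic maps defined on the cohomology of a point, of $S$, and of $S\times S$. In the last case the map is $\varphi\otimes\varphi$ followed by restriction to the diagonal. Finally, $H^\bullet(S\times S)$ surjects by push-forward onto the cohomology of $S$ and of a point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HC}]
It is enough to treat a product $Z$ of resolutions $\wt Y_i$ and projective K3 surfaces. By Theorem \ref{thm:domination} and the K\"unneth formula, there is a product $Z'$ of projective K3 surfaces such that $H^\bullet(Z)$ is spanned by the images of finitely many algebraic maps from $H^\bullet(Z')$. We may take them homogeneous, so that they are morphisms of Hodge structures. Polarizable Hodge structures are semisimple, so every Hodge class on $Z$ is a sum of images of Hodge classes on $Z'$. The main theorem of \cite{OAI} states that every rational Hodge class on a finite product of projective complex K3 surfaces, distinct or not, is algebraic. Hence every Hodge class on $Z$ is algebraic.
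\end{proof}

\begin{remark}\label{rmk:noRM}
For $Z=\wt Y$ the argument needs only the Hodge conjecture for $S\times S$. This is clear if the field of Hodge endomorphisms of $T(S)\cong T(Y)$ is $\QQ$, and it is proved in \cite{Bus, Huy19} if this field is CM. In these cases, which include the very general member of every polarized family, the Hodge conjecture for $Y$ does not rely on \cite{OAI}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:TC}]
The surface $S$ and the correspondences of Theorem \ref{thm:domination} are defined over a finitely generated extension $k'\subset\CC$ of $k$. The Mumford--Tate conjecture holds for K3 surfaces \cite{And}. So, after a finite extension of $k'$, the Zariski closure of the Galois image on $H^2_{\text{\'et}}(S_{\bar k'},\QQ_\ell)$ is the Mumford--Tate group tensored with $\QQ_\ell$. It follows that the cohomology of each power of $S$ is a semisimple Galois module, and that its Tate classes are $\QQ_\ell$-linear combinations of Hodge classes. The latter are algebraic by \cite{OAI}.

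For every $m$, the cohomology of $\wt Y^m$ is a quotient of a sum of Tate twists of the cohomology of $S^{2m}$, by a map which is algebraic and Galois equivariant over $k'$. It is therefore semisimple over $k'$, and its Tate classes lift to Tate classes. So they are combinations of classes of cycles over $\CC$, and hence, by specialization, of cycles over $\bar k$.

The absolute Galois group of $k'$ has open image in that of $k$, so semisimplicity holds over $k$ as well. A Tate class over $k$ is in particular one over $k'$. Averaging the cycles which represent it over their finite Galois orbits expresses it in terms of cycles defined over $k$.
\end{proof}

\end{document}
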